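\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\numberwithin{equation}{section}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Cowling--Price inequalities on modulation spaces]{The exact range of the Cowling--Price uncertainty principle on modulation spaces}
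\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents for which $\||x|^af\|_p+\||\omega|^b\widehat f\|_q$ dominates the norm of the modulation space $M^{r,s}_{\alpha,\beta}(\Rd)$. The result covers $1\le p,q\le\infty$, $0<r,s\le\infty$, $a,b>0$ and $\alpha,\beta\ge0$, with all boundary cases. We also determine when the corresponding embedding is compact, and show that the optimal constant is then attained. In the critical cases the existence of a minimizer may depend on the window. Along the way we obtain the complete form of the embedding theorem of Galperin and Gr\"ochenig.
\end{abstract}

\maketitle

\section{Introduction}

The uncertainty principle limits how well a function and its Fourier transform can be concentrated at the same time. On the line, Heisenberg's inequality in additive form reads $\|xf\|_2^2+\|\omega\widehat f\|_2^2\ge\|f\|_2^2/2\pi$. Cowling and Price \cite{CP} replaced the second moments by the functional
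\begin{equation}\label{functional}
\fF[f]=A(f)+B(f),\qquad A(f)=\||x|^af\|_{L^p(\Rd)},\quad B(f)=\||\omega|^b\widehat f\|_{L^q(\Rd)} .
\end{equation}
They proved, for $d=1$, that $\fF$ dominates the $L^2$ norm exactly when $a>\frac12-\frac1p$ and $b>\frac12-\frac1q$.

This paper is about inequalities of the form
\begin{equation}\label{main}
\fF[f]\ge K\|f\|_{M^{r,s}_{\alpha,\beta}},\qquad K>0,
\end{equation}
which measure $f$ in phase space. Here $V_gf(x,\omega)=\int f(t)\overline{g(t-x)}e^{-2\pi it\cdot\omega}dt$ is the short-time Fourier transform with a non-zero Schwartz window $g$, and
\[
\|f\|_{M^{r,s}_{\alpha,\beta}}=\Big\|\,(1+|\omega|)^\beta\,\big\|(1+|x|)^\alpha V_gf(x,\omega)\big\|_{L^r_x}\Big\|_{L^s_\omega}
\]
is the norm of Feichtinger's modulation space (see \cite{GBook}). Throughout,
\[
d\ge1,\qquad 1\le p,q\le\infty,\qquad 0<r,s\le\infty,\qquad a,b>0,\qquad\alpha,\beta\ge0 .
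\]
We write $\tilde t=\max(2,t')$, where $t'$ is the H\"older dual of $t$, and
\[
P=\frac dp,\quad Q=\frac dq,\quad R=\frac dr,\quad S=\frac ds,\quad \tP=\frac d{\tp},\quad \tQ=\frac d{\tq}.
\]

Gr\"ochenig \cite{G96} interpreted such inequalities as embeddings of $L^p_a\cap\mathcal FL^q_b$ into $M^{1,1}$. His result was extended in \cite{GG}; for the compactness see \cite{Gal}.

\begin{Theorem}[Galperin--Gr\"ochenig]\label{thGG}
Let $r\le\min(2,p)$ and $s\le\min(2,q)$. If
\begin{equation}\label{GG}
(a-\alpha+P-R)(b-\beta+Q-S)>(\alpha+R-\tQ)(\beta+S-\tP)
\end{equation}
and all four factors are positive, then $L^p_a\cap\mathcal FL^q_b$ embeds compactly in $M^{r,s}_{\alpha,\beta}$.
\end{Theorem}

Those works also give counterexamples, built from Gabor expansions, which show that the conditions are essentially optimal. Dias, Luef and Prata \cite{DLP} treated \eqref{main} as a variational problem. Their main theorem states that $\fF$ attains its minimum under the constraint $\|f\|_{M^{r,s}_{\alpha,\beta}}=1$, provided that \eqref{GG} holds with non-negative factors and
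\begin{equation}\label{DLP}
1<r,s\le2,\qquad a,b\le r',\qquad r\le p\le r',\qquad s\le q\le r'.
\end{equation}
A related problem is the validity of Poisson's formula on the line when $\fF[f]<\infty$. It was solved off a critical hyperbola by Kahane and Lemari\'e-Rieusset \cite{KL}, and on the hyperbola by Saucedo and Tikhonov \cite{ST}.

We give necessary and sufficient conditions for \eqref{main}, with no further hypothesis on the exponents. They are expressed by six affine functions of $\theta\in[0,1]$:
\begin{align*}
\lambda_1&=(1-\theta)a-\alpha, & \lambda_2&=\theta b-\beta,\\
\lambda_3&=(1-\theta)(a+P)+\theta\tQ-\alpha-R, & \lambda_4&=(1-\theta)\tP+\theta(b+Q)-\beta-S,\\
\lambda_5&=\lambda_1+\lambda_2+\lambda_6, & \lambda_6&=(1-\theta)P+\theta Q-S.
\end{align*}
The first five correspond to translation, modulation, spreading in time, spreading in frequency, and spreading along a diagonal of phase space. The sixth corresponds to superposition of many scales. We call $\theta$ \emph{admissible} if $\lambda_1,\dots,\lambda_5\ge0$ at $\theta$, and we put
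\[
\mu=\max_{0\le\theta\le1}\ \min_{1\le i\le5}\lambda_i(\theta).
\]
There are two global conditions.
\begin{itemize}
\item[(I)] There is an admissible $\theta$ at which
\[
\lambda_3=0\Rightarrow\lambda_1=0,\qquad\lambda_4=0\Rightarrow\lambda_2=0,\qquad\lambda_5=0\Rightarrow\lambda_1=\lambda_2=0 .
\]
\item[(II)] $a+P>\tQ$, and there is an admissible $\theta\in(0,1)$ with $\lambda_6(\theta)\ge0$.
\end{itemize}
Note that $\mu>0$ implies (I), and that each of (I) and (II) implies $\mu\ge0$. Since the weights in \eqref{functional} vanish at the origin, there are also two local conditions.
\begin{itemize}
\item[(L1)] If $0<a-\alpha\le R-P$, then $R_*=\frac{aR-\alpha P}{a-\alpha}$ satisfies $R_*<d-b-Q$ or $R_*=d-b-Q\le Q$.
\item[(L2)] If $0<b-\beta\le S-Q$, then $S_*=\frac{bS-\beta Q}{b-\beta}$ satisfies $S_*<d-a-P$ or $S_*=d-a-P\le P$.
\end{itemize}
Their \emph{strict forms} are obtained by deleting the second alternative.

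We prove that $L^p_a\cap\mathcal FL^q_b\subset M^{r,s}_{\alpha,\beta}$ if and only if (I) or (II) holds (Theorem \ref{thEmb}). Our main result is Theorem \ref{thMain}: \emph{inequality \eqref{main} holds if and only if (I) or (II) holds together with (L1) and (L2). The associated embedding is compact if and only if $\mu>0$ and the local conditions hold in strict form, and then a minimizer exists.} Given (I) or (II), the local conditions are vacuous in the Cowling--Price range
\begin{equation}\label{CPrange}
a+P>d/2,\qquad b+Q>d/2 .
\end{equation}
In particular the restrictions \eqref{DLP} are not needed, and the case of equality in \eqref{GG} is settled (Corollary \ref{corGG}).

One might expect a minimizer whenever \eqref{main} holds. This is false (Example \ref{exNo}). However, for finite exponents in the range \eqref{CPrange} with $\alpha+\beta>0$, a minimizer exists even without compactness, once the window is shifted far enough (Theorem \ref{thCrit}). Thus the exponents alone do not decide existence in the critical cases. We do not classify the windows which admit a minimizer there.

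As in \cite{GG}, we pass to Gabor coefficients. Sufficiency then becomes an inequality between three mixed sequence norms. Its hardest case is proved by sorting the coefficients according to both position and size. For necessity, we apply the minimax theorem to a five-parameter family of test functions and to their superpositions. The use of Rudin--Shapiro polynomials in problems of this kind goes back to \cite{KL}.

\section*{Notation}

We write $\jb x=1+|x|$, $\|f\|_{L^t_w}=\|\jb x^wf\|_t$ and $\|u\|_{\ell^t_w}=\|\jb n^wu_n\|_{\ell^t(\Zd)}$. Further, $\cM=M^{r,s}_{\alpha,\beta}(\Rd)$, and $\cX=L^p_a\cap\mathcal FL^q_b$ has the norm $\|f\|_{L^p_a}+\|\widehat f\|_{L^q_b}$. We set $\pi(x,\omega)g(t)=e^{2\pi it\cdot\omega}g(t-x)$, $\mathbf 1=(1,\dots,1)\in\Zd$ and $H_k=\{n\in\Zd:2^k\le\jb n<2^{k+1}\}$. The symbols $\lesssim$ and $\asymp$ hide constants depending only on the exponents and on fixed auxiliary functions. A compact embedding is denoted by $\subset\subset$.

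We often use two elementary facts. For $w\ge0$,
\begin{equation}\label{seq}
\ell^{t_1}_{w_0+w}\subset\ell^{t_2}_{w_0}\quad\text{if }\ d/t_2<d/t_1+w\ \text{ or }\ t_1\le t_2,
\end{equation}
and this embedding is compact if $w>0$ and the strict inequality holds. Also,
\begin{equation}\label{l4}
\lambda_4=\lambda_2+\lambda_6+(1-\theta)(\tP-P).
\end{equation}

\section{Modulation spaces}

The space $\cM$ is a quasi-Banach space, continuously embedded in $\cS'$, and different windows give equivalent quasi-norms \cite{GS}. The power $\min(1,r,s)$ of the quasi-norm is subadditive. For $\varepsilon>0$ one has $M^{r,s}_{\alpha+\varepsilon,\beta+\varepsilon}\subset\subset\cM$ \cite{PT}.

For an array $c=(c_{n,m})_{n,m\in\Zd}$ we call $c_{n,\cdot}$ a column and $c_{\cdot,m}$ a row, and we define
\begin{gather*}
\|c\|_Y=\big\|\,\|c_{\cdot,m}\|_{\ell^r_\alpha}\big\|_{\ell^s_\beta},\qquad
\|c\|_{X_1}=\big\|\,\|c_{n,\cdot}\|_{\ell^{\tp}}\big\|_{\ell^p_a},\qquad
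\|c\|_{X_2}=\big\|\,\|c_{\cdot,m}\|_{\ell^{\tq}}\big\|_{\ell^q_b}.
\end{gather*}
Fix a real $\varphi\in C_c^\infty((-1,1)^d)$ with $\sum_n\varphi(x-n)^2=1$. The functions $\pi(n,m/2)\varphi$ form a tight Gabor frame. By \cite{GS}, the array $c(f)_{n,m}=V_\varphi f(n,m/2)$ therefore satisfies
\begin{equation}\label{frame}
\|f\|_\cM\asymp\|c(f)\|_Y\qquad(f\in\cS').
\end{equation}

\begin{Lemma}\label{lemAn}
We have $\|c(f)\|_{X_1}\lesssim\|f\|_{L^p_a}$ and $\|c(f)\|_{X_2}\lesssim\|\widehat f\|_{L^q_b}$. For $p=1$ or $q=1$ the same holds for measures, with the total variation norm.
\end{Lemma}

\begin{proof}
On a torus, the Fourier coefficients of an $L^t$ function lie in $\ell^{\tilde t}$. Up to constant factors, the $n$-th column consists of the Fourier coefficients of $f\varphi(\cdot-n)$ on a cube of side $2$. This gives the first estimate. Up to phases and a reflection, the $m$-th row consists of the Fourier coefficients of the $\Zd$-periodization of $\widehat f\,\overline{\widehat\varphi(\cdot-m/2)}$. For every $N$, the $L^q(\Td)$ norm of this periodization is $\lesssim\sum_k\jb{k-m/2}^{-N}\|\widehat f\|_{L^q(k+[0,1)^d)}$. Young's inequality gives the second estimate.
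\end{proof}

For a finitely supported array put $Dc=\sum c_{n,m}\pi(2n,m)\varphi\in\cS$ and
\[
\cA(c)=\Big\|\,\Big\|\sum_mc_{n,m}e^{2\pi im\cdot x}\Big\|_{L^p(\Td)}\Big\|_{\ell^p_a},\qquad
\cB(c)=\Big\|\,\Big\|\sum_nc_{n,m}e^{2\pi in\cdot x}\Big\|_{L^q(\Td)}\Big\|_{\ell^q_b}.
\]

\begin{Lemma}\label{lemSyn}
We have $\|Dc\|_\cM\gtrsim\|c\|_Y$, $\|Dc\|_{L^p_a}\lesssim\cA(c)$ and $\|\widehat{Dc}\|_{L^q_b}\lesssim\cB(c)$.
\end{Lemma}

\begin{proof}
The functions $\pi(2n,m)\varphi$ are orthonormal. Hence $c_{n,m}=c(Dc)_{2n,2m}$, and \eqref{frame} gives the first estimate. The second holds because the functions $\varphi(\cdot-2n)$ have disjoint supports. The third follows from $\widehat{Dc}(\omega)=\sum_m\widehat\varphi(\omega-m)\sum_nc_{n,m}e^{-4\pi in\cdot\omega}$, the rapid decay of $\widehat\varphi$ and Young's inequality.
\end{proof}

\begin{Lemma}\label{lemLoc}
Put $h^\#_n=\|h\|_{L^1(n+[0,1)^d)}$. If $\widehat h$ is supported in the unit ball, then $\|h\|_{L^r_\alpha}\lesssim\|h\|_\cM\lesssim\|h^\#\|_{\ell^r_\alpha}$. If $h$ is supported in the unit ball, then $\|\widehat h\|_{L^s_\beta}\lesssim\|h\|_\cM\lesssim\|(\widehat h)^\#\|_{\ell^s_\beta}$.
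\end{Lemma}

\begin{proof}
Let $\widehat h$ be supported in the unit ball. Take a window with $\widehat g\in C_c^\infty$ and $\widehat g=1$ on the ball of radius $3$. Then $|V_gh(x,\omega)|=|h(x)|$ for $|\omega|\le1$. Moreover, $V_gh$ vanishes for large $|\omega|$, and $|V_gh(x,\omega)|\lesssim\sum_n\jb{x-n}^{-N}h_n^\#$ for every $N$. Both bounds follow. For the second assertion exchange the roles of $x$ and $\omega$.
\end{proof}

\subsection{Tools from harmonic analysis}

We need Pitt's inequality (see \cite{BH}).

\begin{Theorem}[Pitt]\label{thPitt}
Let $1<q\le t<\infty$, $0\le\gamma<d/t$, $0\le b<d/q'$ and $b-\gamma=d(1-\frac1q-\frac1t)$. Then $\||x|^{-\gamma}h\|_t\lesssim\||\omega|^b\widehat h\|_q$ for $\widehat h\in L^1+L^2$.
\end{Theorem}

Next, for $1\le t\le\infty$ and $U\in\{1,2,4,\dots\}$, we fix a trigonometric polynomial $\Phi^{t,U}$ on $\Td$ with coefficient sequence $u^{t,U}$. For $t\ge2$ it is a tensor product of Rudin--Shapiro polynomials of length $U$. For $t<2$ it is a tensor product of the shifted Fej\'er kernels $\sum_{|k|<U/2}(1-2|k|/U)e^{2\pi i(k+U/2)x}$, with $\Phi^{t,1}=1$. The sequence $u^{t,U}$ is supported in $[0,U)^d$, is bounded by $1$, and has $\gtrsim U^d$ entries of modulus $\gtrsim1$. We have
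\begin{equation}\label{poly}
\|\Phi^{t,U}\|_{L^t(\Td)}\lesssim U^{d/\tilde t},\qquad\sum_{\tau\in U^{-1}\Zd/\Zd}|\Phi^{1,U}(x-\tau)|=U^d .
\end{equation}

The last tool is an inequality of Carlson's type. In it we allow $0<p\le\infty$.

\begin{Lemma}\label{lemCar}
Let $a+P>\tQ$, $0<\theta<1$, $\lambda_1(\theta)\ge0$ and $\lambda_3(\theta)\ge0$. Then $\|u\|_{\ell^r_\alpha}\lesssim\|u\|_{\ell^p_a}^{1-\theta}\|u\|_{\ell^{\tq}}^\theta$.
\end{Lemma}

\begin{proof}
H\"older's inequality and \eqref{seq} suffice unless $\lambda_3(\theta)=0<\lambda_1(\theta)$. In that case $R>(1-\theta')P+\theta'\tQ$ for $\theta'=\theta\pm\delta$ and small $\delta>0$. Put $U=\|u\|_{\ell^p_a}$ and $V=\|u\|_{\ell^{\tq}}$. H\"older's inequality on $H_k$ gives
\[
\|u1_{H_k}\|_{\ell^r_\alpha}\lesssim2^{-k\lambda_3(\theta')}U^{1-\theta'}V^{\theta'}=U^{1-\theta}V^\theta\big(2^{k(a+P-\tQ)}V/U\big)^{\pm\delta}.
\]
Choose the better sign for each $k$ and sum the two geometric series.
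\end{proof}

\section{The Galperin--Gr\"ochenig embedding for all exponents}

\begin{Theorem}\label{thEmb}
We have $\cX\subset\cM$ if and only if (I) or (II) holds. The embedding is compact if and only if $\mu>0$. The necessity of these conditions is already seen on Schwartz functions.
\end{Theorem}

\subsection{Sufficiency}

\begin{Proposition}\label{propSuf}
If (I) or (II) holds, then for some $\theta\in[0,1]$
\begin{equation}\label{mult}
\|c\|_Y\lesssim\|c\|_{X_1}^{1-\theta}\|c\|_{X_2}^\theta .
\end{equation}
One may take the $\theta$ of (I) or, when $b+Q>\tP$, the $\theta$ of (II).
\end{Proposition}

\begin{proof}
Unless another argument is shown, the $\lambda_i$ are evaluated at the given $\theta$.

\emph{Condition (I).} If $\theta=1$, then $\alpha=0$, $r\ge\tq$ and $\ell^q_b\subset\ell^s_\beta$, so $X_2\subset Y$. Let $\theta<1$. Put $\sigma=\lambda_1/(1-\theta)$ and $\tau=\lambda_2/(1-\theta)$. For $0<\eta<1$ define
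\[
d/r_1=P+\eta\sigma,\qquad t=\max(\tp,r_1),\qquad d/s_1=d/t+\eta\tau .
\]
By \eqref{seq} and Minkowski's inequality,
\[
\big\|\,\|c_{\cdot,m}\|_{\ell^{r_1}_{a-\sigma}}\big\|_{\ell^{s_1}_{-\tau}}\lesssim
\big\|\,\|c_{\cdot,m}\|_{\ell^{r_1}_{a-\sigma}}\big\|_{\ell^t}\le
\big\|\,\|c_{n,\cdot}\|_{\ell^t}\big\|_{\ell^{r_1}_{a-\sigma}}\lesssim\|c\|_{X_1}.
\]
Apply H\"older's inequality to the left-hand norm and the norm of $X_2$. It gives \eqref{mult} with the correct weights $\alpha,\beta$, and with $r,s$ replaced by $r_2,s_2$, where
\begin{align*}
d/r_2-R&=\lambda_3-(1-\eta)\lambda_1,\\
d/s_2-S&=\min\{\lambda_4-(1-\eta)\lambda_2,\ \lambda_5-(1-\eta)(\lambda_1+\lambda_2)\}.
\end{align*}
By (I), both numbers are non-negative when $\eta$ is close to $1$. Then $r_2\le r$ and $s_2\le s$, and \eqref{mult} follows.

\emph{Condition (II), with $\lambda_4>0$ or $\lambda_2=0$.} By Minkowski's inequality, the sequence $(\|c_{\cdot,m}\|_{\ell^p_a})_m$ has norm at most $\|c\|_{X_1}$ in $\ell^{\max(p,\tp)}$. Apply Lemma \ref{lemCar} to each row, and then H\"older's inequality in $m$. We obtain \eqref{mult} with $\ell^s_\beta$ replaced by $\ell^{s_2}_{\beta+\lambda_2}$, where $d/s_2=S+\min(\lambda_6,\lambda_4-\lambda_2)$. This space embeds in $\ell^s_\beta$ by \eqref{seq}.

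\emph{Condition (II), with $\lambda_4=0<\lambda_2$.} By \eqref{l4}, $P>\tP$, that is, $p<2$. Put $\nu=b+Q-\tP$, the slope of $\lambda_4$. Suppose first that $\nu\le0$. At $\theta_0=\beta/b<\theta$ we then have $\lambda_1,\lambda_3>0$, $\lambda_2=0$, $\lambda_4\ge0$ and
\[
\lambda_5=\lambda_1+\lambda_4+(1-\theta_0)(P-\tP)>0,
\]
so (I) holds. We may thus assume that $\nu>0$, and also that $0\ne c\in X_1\cap X_2$.

Let $h_n=\|c_{n,\cdot}\|_{\ell^{\tp}}$, $w_n=\jb n^ah_n$ and $\kappa=\tQ/P\in[0,1)$. We sort the non-zero columns into the sets
\[
G_j=\{n:\ w_n>0,\ 2^j\le\jb n^aw_n^{\kappa-1}<2^{j+1}\},\qquad j\in\mathbb Z .
\]
As in the method of frequency envelopes \cite{Tao}, we introduce the slowly varying majorants
\[
A_j=\sup_i2^{-|i-j|/2}\|w1_{G_i}\|_{\ell^p},\qquad B_k=\sup_i2^{-\nu|i-k|/2}\|c1_{\Zd\times H_i}\|_{X_2}.
\]
They are positive, and $\|(A_j)\|_{\ell^p}\lesssim\|c\|_{X_1}$, $\|(B_k)\|_{\ell^q}\lesssim\|c\|_{X_2}$.

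For small $\varepsilon$ of either sign put
\[
a_\varepsilon=(1+\varepsilon)a,\qquad\frac1{p_\varepsilon}=\frac{1+\varepsilon(1-\kappa)}p,\qquad1-\theta_\varepsilon=\frac{1-\theta}{1+\varepsilon}.
\]
Replacing $(a,p,\theta)$ by $(a_\varepsilon,p_\varepsilon,\theta_\varepsilon)$ multiplies $a+P-\tQ$ by $1+\varepsilon$ and leaves the numbers $\lambda_1$ and $\lambda_3$ unchanged. So Lemma \ref{lemCar} applies to the new triple. On $G_j$ we have $\jb n^{a_\varepsilon}h_n\asymp2^{j\varepsilon}w_n^{p/p_\varepsilon}$, whence
\[
\|h1_{G_j}\|_{\ell^{p_\varepsilon}_{a_\varepsilon}}\lesssim2^{j\varepsilon}A_j^{1+\varepsilon(1-\kappa)}.
\]
Let $c^{jk}=c1_{G_j\times H_k}$. We apply Lemma \ref{lemCar} to the rows of $c^{jk}$, then H\"older's inequality in $m\in H_k$, and then Minkowski's inequality. This is legitimate for small $\varepsilon$: we have $p_\varepsilon<2\le\tp$, and $S>(1-\theta_\varepsilon)\tP+\theta_\varepsilon Q$ because $\lambda_4=0<\lambda_2$. The result is
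\[
\|c^{jk}\|_Y\lesssim2^{-k\lambda_4(\theta_\varepsilon)}\big(2^{j\varepsilon}A_j^{1+\varepsilon(1-\kappa)}\big)^{1-\theta_\varepsilon}B_k^{\theta_\varepsilon}
=A_j^{1-\theta}B_k^\theta\,(\xi_j/\zeta_k)^\delta ,
\]
where
\[
\delta=\theta_\varepsilon-\theta=\varepsilon(1-\theta_\varepsilon),\qquad\xi_j=2^jA_j^{-\kappa},\qquad\zeta_k=2^{k\nu}/B_k .
\]
Taking $\delta=\pm\delta_0$ for a fixed small $\delta_0>0$, we get
\[
\|c^{jk}\|_Y\lesssim\Gamma_{jk}A_j^{1-\theta}B_k^\theta,\qquad\Gamma_{jk}=\min(\xi_j/\zeta_k,\zeta_k/\xi_j)^{\delta_0}.
\]
By construction $\xi_{j+1}\ge2^{1/2}\xi_j$ and $\zeta_{k+1}\ge2^{\nu/2}\zeta_k$. Hence, for each $t>0$, both $\sum_j\Gamma_{jk}^t$ and $\sum_k\Gamma_{jk}^t$ are bounded independently of $j$, $k$ and $c$. Summing the powers $\min(1,r,s)$ over $j$ gives
\[
\|c1_{\Zd\times H_k}\|_Y\lesssim(A_k^*)^{1-\theta}B_k^\theta,\qquad A_k^*=\sup_j\Gamma_{jk}^{1/(2-2\theta)}A_j .
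\]
Bounding the supremum by a sum, we see that $\|(A^*_k)\|_{\ell^p}\lesssim\|(A_j)\|_{\ell^p}$. Finally we take the $\ell^s$ norm in $k$. Since $\lambda_6\ge0$, H\"older's inequality yields \eqref{mult}.
\end{proof}

Together with \eqref{frame} and Lemma \ref{lemAn}, this proves $\cX\subset\cM$ under (I) or (II). If $\mu>0$, then (I) also holds for $\alpha+\varepsilon,\beta+\varepsilon$ with small $\varepsilon>0$, so the embedding is compact.

\subsection{Necessity}

Assume that $\|f\|_\cM\lesssim\|f\|_\cX$ on $\cS$. By Lemma \ref{lemSyn}, every finitely supported array satisfies
\begin{equation}\label{test}
\|c\|_Y\lesssim\cA(c)+\cB(c).
\end{equation}

\emph{Step 1: test arrays.} For $z\in[0,\infty)^5$ let
\[
V=2^{\lfloor z_3\rfloor},\quad U=2^{\lfloor z_4\rfloor},\quad J=2^{\lfloor z_5\rfloor},\quad N=2^{\lfloor z_1\rfloor}JV,\quad M=2^{\lfloor z_2\rfloor}JU .
\]
Consider the block-diagonal array
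\[
c_{n,m}=\sum_{k\in\{0,\dots,J-1\}^d}u^{q,V}(n-N\mathbf 1-Vk)\,u^{p,U}(m-M\mathbf 1-Uk).
\]
It is supported in $[N,2N)^d\times[M,2M)^d$, and each row or column meets at most one block. By \eqref{poly},
\[
\cA(c)\lesssim N^a(JV)^PU^{\tP},\quad\cB(c)\lesssim M^b(JU)^QV^{\tQ},\quad\|c\|_Y\gtrsim N^\alpha M^\beta V^R(JU)^S .
\]
Let $c^z$ be $c$ divided by the last product, and put $\Lambda_z(\theta)=\sum_{i=1}^5z_i\lambda_i(\theta)$. Then
\begin{equation}\label{cz}
\|c^z\|_Y\gtrsim1,\qquad\cA(c^z)\lesssim2^{\Lambda_z(0)},\qquad\cB(c^z)\lesssim2^{\Lambda_z(1)}.
\end{equation}
Replacing $z$ by large multiples, we see from \eqref{test} that $\max_\theta\Lambda_z(\theta)\ge0$ for all $z$. By the minimax theorem, $\mu$ is the minimum of $\max_\theta\Lambda_z(\theta)$ over the simplex $\sum z_i=1$. Hence $\mu\ge0$, and admissible values of $\theta$ exist.

Call $z\ne0$ \emph{critical} if $\max_\theta\Lambda_z(\theta)=0$. Sums of critical vectors are critical. If $\mu=0$, there is a critical $z$. As $l\to\infty$, the functions $Dc^{lz}$ are then bounded in $\cX$, tend to zero in $\cS'$, and have $\cM$-norm $\gtrsim1$. So compactness requires $\mu>0$.

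\emph{Step 2: superpositions.} Call $z$ \emph{diagonal} if $z_1+z_3+z_5>0$ and $z_2+z_4+z_5>0$. Let $e_1,\dots,e_5$ be the standard basis of $\mathbb R^5$. We make two claims.
\begin{itemize}
\item[(a)] If there is a diagonal critical vector, then $\lambda_6(\theta)\ge0$ for some admissible $\theta$.
\item[(b)] If $a+P>\tQ$ and $\lambda_3(0)=0$, then $\lambda_1(0)=0$.
\end{itemize}
For (a), let $z^*$ be a large multiple of such a vector. For any $z$, the arrays $c^{z+lz^*}$, $1\le l\le L$, occupy disjoint rows and disjoint columns. Applying \eqref{test} to their sum gives
\[
L^{1/s}\lesssim L^{1/p}2^{\Lambda_z(0)}+L^{1/q}2^{\Lambda_z(1)}.
\]
Take $L=\lceil2^{dz_6}\rceil$ and pass to large multiples of $(z,z_6)$. We get $\max_\theta(\Lambda_z+z_6\lambda_6)\ge0$ on $[0,\infty)^6$, and the minimax theorem proves (a).

For (b), the arrays $c^{le_3}$, $1\le l\le L$, lie in a single row and occupy disjoint columns. Since $\lambda_3(1)<0$, their sum has $\cA\lesssim L^{1/p}$, $\cB\lesssim1$ and $Y$-norm $\gtrsim L^{1/r}$. Hence $0\le a-\alpha=R-P\le0$.

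\emph{Step 3: the case $\lambda_3\equiv0$.} Here $a+P=\tQ=\alpha+R$, so $p>2$. We show that (I) holds at $\theta_*=1-\alpha/a$. Every admissible $\theta$ is at most $\theta_*$. At $\theta_*$ we thus have $\lambda_1=\lambda_3=0$, $\lambda_2\ge0$ and, by \eqref{l4}, $\lambda_4\ge\lambda_5$. It suffices to prove that $\lambda_5(\theta_*)\ge0$, and that equality forces $\lambda_2(\theta_*)=0$.

Suppose that $b+Q\ge a+P$. Then $\lambda_5$ is non-decreasing, so $\lambda_5(\theta_*)\ge0$. In case of equality, $\lambda_5$ vanishes at every admissible point, and $(b+Q-a-P)e_1+ae_5$ is diagonal and critical. At the point given by (a) we have $\lambda_1+\lambda_2+\lambda_6=0$ with non-negative terms. So this point is $\theta_*$, and $\lambda_2(\theta_*)=0$.

Suppose now that $b+Q<a+P$. Then $q>2$ and $a+P=\alpha+R=d/2$. Let $J,W$ be powers of two, and let $\tau_l$, $1\le l\le W^d$, be the points of $W^{-1}\Zd/\Zd$. Choose distinct powers of two $V_l\ge W$, and let $v^l$ be the coefficient sequence of $\Phi^{\infty,V_l/W}(Wx)\,\Phi^{1,W}(x-\tau_l)$. It is supported in $[0,V_l)^d$, is bounded by $1$, and has $\gtrsim V_l^d$ entries of modulus $\gtrsim1$. Put
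\[
c_{n,m}=\sum_lV_l^{-d/2}\,v^l(n-V_lm)\quad\text{for }m\in[J,2J)^d,
\]
and $c_{n,m}=0$ otherwise. Each column has at most one non-zero entry. By \eqref{poly}, the trigonometric polynomial of each row is $O(W^{d/2})$ uniformly on $\Td$. Therefore
\begin{gather*}
\cA(c)\lesssim\cA_0:=J^{d/2}W^P,\qquad\cB(c)\lesssim\cB_0:=J^{b+Q}W^{d/2},\\
\|c\|_Y\gtrsim J^{\alpha+\beta+S}W^R=J^{-\lambda_5(\theta_*)}\cA_0^{1-\theta_*}\cB_0^{\theta_*}.
\end{gather*}
Given $\rho>0$ and any sufficiently large $J$, we can choose $W$ so that $\cB_0/\cA_0\asymp\rho$. Taking $\rho=1$ and $J\to\infty$ shows that $\lambda_5(\theta_*)\ge0$.

If $\lambda_5(\theta_*)=0$, take $\rho=L^{1/p-1/q}$ and add $L$ of the arrays $c/\cA_0$. Choose the $J$ and the $V_l$ so that these arrays occupy disjoint rows and columns. Then \eqref{test} gives $L^{1/s}\rho^{\theta_*}\lesssim L^{1/p}$, that is, $\lambda_6(\theta_*)\ge0$. Hence $\lambda_2(\theta_*)=0$.

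\emph{Step 4: the case $\lambda_3\not\equiv0$.} Suppose first that there is a diagonal critical vector, and take $\theta$ from (a). Since $\lambda_6\ge0$, the third implication in (I) holds at $\theta$.
\begin{itemize}
\item If $\theta=1$, then $\lambda_1=0$ and $\lambda_4=\lambda_2+\lambda_6$, so (I) holds.
\item If $\theta<1$ and $a+P>\tQ$, then either (II) holds or $\theta=0$. In the latter case $\lambda_2=0$, and (b) gives (I).
\item If $\theta<1$ and $a+P\le\tQ$, then $p>2$, and $\lambda_4>0$ by \eqref{l4}. So (I) holds at $\theta$ unless $\lambda_3=0<\lambda_1$. In that event $\lambda_5>0$ and $\lambda_3$ is strictly increasing. A slightly larger $\theta$ then makes $\lambda_1,\dots,\lambda_5$ positive, and (I) holds.
\end{itemize}

Suppose finally that there is no diagonal critical vector. Let $\theta$ be the midpoint of the interval of admissible values, and let $Z=\{i\le5:\lambda_i(\theta)=0\}$. Each $i\in Z$ lies in the support of a critical vector supported in $Z$. Indeed, if $\lambda_i\le0$ on $[0,1]$, take $e_i$. Otherwise $\theta$ is the only admissible value, and some $\lambda_j$ with $j\in Z$ has slope of the opposite sign. A positive combination of $\lambda_i$ and $\lambda_j$ then vanishes identically.

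Adding these vectors, we see that $Z$ is empty or is the support of a critical vector. Thus $Z\subset\{1,3\}$ or $Z\subset\{2,4\}$, and (I) holds at $\theta$ unless $Z=\{3\}$ or $Z=\{4\}$. In these two cases $0<\theta<1$, because $\lambda_1(\theta),\lambda_2(\theta)>0$. As the corresponding $e_i$ is critical, $\lambda_i\equiv0$. This leaves only $Z=\{4\}$ with $\lambda_4\equiv0$.

In this case $b+Q=\tP$ and $\lambda_5(1)=-\alpha\le0<\lambda_5(\theta)$. So $\lambda_5$ is strictly decreasing, which means $a+P>\tP$ and hence $a+P>d/2\ge\tQ$. Thus $\lambda_1,\lambda_3,\lambda_5$ all decrease. At $\beta/b<\theta$ they are positive, while $\lambda_2=\lambda_4=0$. So (I) holds, and Theorem \ref{thEmb} is proved. \qed

\section{The Cowling--Price inequality and its minimizers}

We now return to the functional $\fF$. For $f\in\cS'$ we define
\[
A(f)=\sup\{|\jb{f,|x|^a\phi}|:\ \phi\in C_c^\infty(\Rd\setminus\{0\}),\ \|\phi\|_{p'}\le1\},
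\]
and $B(f)$ in the same way. This is the usual weighted norm of the restriction to $\Rd\setminus\{0\}$, except that measures are allowed when the exponent is $1$. We read $L^1$ norms accordingly below. Thus $\fF$ is lower semicontinuous on $\cS'$. Its natural domain is
\[
\cE=\{f\in\cS':\fF[f]<\infty\}.
\]

Fix $\chi\in C_c^\infty$, supported in the unit ball, with $0\le\chi\le1$, $\chi=1$ near $0$ and $\|\chi\|_2<1$. Put $\mathcal Pf=\chi f$, $\mathcal Qf=\mathcal F^{-1}(\chi\widehat f)$ and $\mathcal T=\mathcal P\mathcal Q$. We split $f=f_0+f_1+f_2$, where
\[
f_0=(1-\mathcal Q)(1-\mathcal P)f,\qquad f_1=\mathcal Pf,\qquad f_2=\mathcal Q(1-\mathcal P)f .
\]

\begin{Lemma}\label{lemSplit}
The functional $\fF$ is a norm on $\cE$. With $\varrho(f)=\|\widehat{\mathcal Tf}\|_{L^q_b}$, we have $\varrho(f)\lesssim\fF[f]$ and
\[
\|f_0\|_{L^p_a}+A(f_1)+\|f_2\|_{L^p_a}\lesssim A(f),\qquad
\|\widehat{f_0}\|_{L^q_b}+\|\widehat{f_1}\|_{L^q_b}+B(f_2)\lesssim B(f)+\varrho(f).
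\]
\end{Lemma}

\begin{proof}
The operators $\mathcal P$ and $\mathcal Q$ are bounded on $L^p_a$ and on $\mathcal FL^q_b$. The operator $\mathcal T$ has a kernel in $\cS(\mathbb R^{2d})$, and its Hilbert--Schmidt norm is $\|\chi\|_2^2<1$. The distribution
\[
u=(1-\mathcal T)f=(1-\mathcal P)f+\mathcal P(1-\mathcal Q)f
\]
has norm $\lesssim\fF[f]$ in $L^p_a+\mathcal FL^q_b$. Since $(1-\mathcal T)\mathcal Tf=\mathcal Tu$, we get $\|\mathcal Tf\|_2\lesssim\fF[f]$. The identity $\mathcal Tf=\mathcal Tu+\mathcal T(\mathcal Tf)$ then bounds every Schwartz seminorm of $\mathcal Tf$ by a multiple of $\fF[f]$. In particular $\varrho(f)\lesssim\fF[f]$, and $\fF[f]=0$ forces $f=u+\mathcal Tf=0$.

The first displayed estimate follows from $\|(1-\mathcal P)f\|_{L^p_a}\lesssim A(f)$. The second follows from the identities $f_1=\mathcal P(1-\mathcal Q)f+\mathcal Tf$, $f_0=(1-\mathcal Q)(f-f_1)$ and $f_2=\mathcal Q(f-f_1)$.
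\end{proof}

\begin{Theorem}\label{thMain}
Let $1\le p,q\le\infty$, $0<r,s\le\infty$, $a,b>0$ and $\alpha,\beta\ge0$.
\begin{enumerate}
\item Inequality \eqref{main} holds on $\cE$, or equivalently on $\cS$, if and only if (I) or (II) holds and both (L1) and (L2) hold.
\item We have $\cE\subset\subset\cM$ if and only if $\mu>0$ and (L1), (L2) hold in strict form.
\item Under the conditions of (2), and for every window, $\fF$ attains its minimum on $\{f\in\cE:\|f\|_\cM=1\}$. This minimum is the optimal constant in \eqref{main}.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Sufficiency in (1).} By Lemmas \ref{lemAn} and \ref{lemSplit} and Proposition \ref{propSuf}, $\|f_0\|_\cM\lesssim\fF[f]$. We estimate $h=f_2$. The estimate for $f_1$ is the same, with time and frequency exchanged and with $\lambda_2,\lambda_4$, (L2) in place of $\lambda_1,\lambda_3$, (L1). By Lemma \ref{lemLoc} it suffices to bound $\|h^\#\|_{\ell^r_\alpha}$, and we know that $\|h^\#\|_{\ell^p_a}\lesssim\fF[f]$.

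If $\alpha=a$, the only admissible value is $\theta=0$, and $\lambda_3(0)\ge0$ gives $R\le P$. In this case, and also when $a-\alpha>\max(0,R-P)$, we have $\ell^p_a\subset\ell^r_\alpha$ and are done.

There remains the case $0<a-\alpha\le R-P$. Put $\theta_*=1-\alpha/a$, so that $R=(1-\theta_*)P+\theta_*R_*$. Since $\lambda_3(0)\le0<\lambda_1(0)$, the $\theta$ in (I) or (II) lies in $(0,\theta_*]$. As $\lambda_3$ is affine, $\lambda_3(\theta_*)\ge0$. Therefore
\begin{equation}\label{Rstar}
a+P\le R_*\le\tQ\le d/2 .
\end{equation}
With $t=d/R_*\in[2,\infty)$, H\"older's inequality gives
\[
\|h^\#\|_{\ell^r_\alpha}\le\|h^\#\|_{\ell^p_a}^{1-\theta_*}\|h\|_t^{\theta_*}.
\]
By (L1), $b<d/q'$, so $\widehat h$ is integrable on $\Rd\setminus\{0\}$. It has no part supported at the origin: such a part would make $h$ the sum of a non-zero polynomial and a function vanishing at infinity, contrary to $h\in L^p_a$. If $R_*<d-b-Q$, the Hausdorff--Young and H\"older inequalities give $\|h\|_t\le\|\widehat h\|_{t'}\lesssim B(h)$. If $R_*=d-b-Q\le Q$, Theorem \ref{thPitt} with $\gamma=0$ gives the same bound. Finally, $B(h)\lesssim\fF[f]$ by Lemma \ref{lemSplit}.

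\emph{Necessity in (1).} Let \eqref{main} hold on $\cS$. Since $\fF[f]\le\|f\|_\cX$, Theorem \ref{thEmb} gives (I) or (II). Assume that $0<a-\alpha\le R-P$, so that $r<p$ and $R_*\ge a+P$. Fix $0\ne\phi\in\cS$ with $\widehat\phi$ supported in $\{\frac12<|\omega|<1\}$. For $t,\rho\ge1$ put
\[
h_t(x)=t^{-R_*}\phi\big((x-y)/t\big),\qquad\text{where }|y|^a=\rho\,t^{R_*-P}.
\]
Then $|y|\ge t$, and
\[
A(h_t)\lesssim\rho,\qquad B(h_t)\asymp t^{d-b-Q-R_*},\qquad\|h_t\|_{L^r_\alpha}\gtrsim\rho^{1-\theta_*}.
\]
Suppose that $R_*\ge d-b-Q$. Add $L$ such functions, with $t_1\ll t_2\ll\dots\ll t_L$. Their Fourier transforms have disjoint supports. Since $h_t\to0$ uniformly as $t\to\infty$, the quantities $A$ and $\|\cdot\|_{L^r_\alpha}$ add in the $\ell^p$ and $\ell^r$ sense, up to arbitrarily small errors. By Lemma \ref{lemLoc} and \eqref{main},
\[
\rho^{1-\theta_*}L^{1/r}\lesssim\rho L^{1/p}+t_1^{d-b-Q-R_*}L^{1/q}.
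\]
If $R_*>d-b-Q$, the choice $\rho=1$, $t_1\to\infty$ contradicts $r<p$. If $R_*=d-b-Q$, the choice $\rho=\max(1,L^{1/q-1/p})$ gives $R_*-P\le\max(0,Q-P)$, that is, $R_*\le Q$. This proves (L1). The Fourier transforms of these examples, with the exponents exchanged, prove (L2).

\emph{Proof of (2).} The stated conditions persist when $\alpha$ and $\beta$ are slightly increased. By (1), $\cE\subset M^{r,s}_{\alpha+\varepsilon,\beta+\varepsilon}\subset\subset\cM$. Conversely, compactness implies the conditions of (1), and it implies $\mu>0$ by Theorem \ref{thEmb}. If (L1) holds with $R_*=d-b-Q$, the functions $h_t$ with $\rho=1$ are bounded in $\cE$, tend to zero in $\cS'$, and have $\cM$-norm $\gtrsim1$. So the embedding is not compact. The same applies to (L2).

\emph{Proof of (3).} By (2), a minimizing sequence has a subsequence converging in $\cM$, hence in $\cS'$, to some $f$ with $\|f\|_\cM=1$. By lower semicontinuity, $f$ lies in $\cE$ and is a minimizer.
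\end{proof}

\begin{Remark}\label{remCP}
By \eqref{Rstar} and its counterpart for $S_*$, the local conditions are vacuous in the range \eqref{CPrange} as soon as (I) or (II) holds. In that range $\cE\subset\subset L^2$. To see this, take $r=s=2$, $\alpha=\beta=0$, and choose $\theta$ with $(1-\theta)(a+P-\frac d2)=\theta(b+Q-\frac d2)$. Then $\lambda_1,\lambda_2,\lambda_5>0$, and
\[
\lambda_3=\theta\min(b,b+Q-\tfrac d2)>0,\qquad\lambda_4=(1-\theta)\min(a,a+P-\tfrac d2)>0 .
\]
So in the range \eqref{CPrange} the elements of $\cE$ and their Fourier transforms are functions.
\end{Remark}

In the setting of Theorem \ref{thGG} the answer takes a simple form.

\begin{Corollary}\label{corGG}
Let $r\le\min(2,p)$ and $s\le\min(2,q)$, and let the two factors on the right of \eqref{GG} be positive. Then \eqref{main} holds if and only if the two factors on the left are positive and one of the following holds:
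\begin{enumerate}
\item the strict inequality \eqref{GG};
\item equality in \eqref{GG}, together with $\frac1s\le\frac{1-\theta}p+\frac\theta q$ for $\theta=\frac{a-\alpha+P-R}{a+P-\tQ}$.
\end{enumerate}
The embedding is compact exactly in case (1). In particular, $\fF$ dominates the norm of the Feichtinger algebra $M^{1,1}$ if and only if $a>d/p'$, $b>d/q'$ and
\[
\Big(\frac ad-\frac1{p'}\Big)\Big(\frac bd-\frac1{q'}\Big)\ge\max\Big(\frac1p,\frac12\Big)\max\Big(\frac1q,\frac12\Big),
\]
where equality is allowed only for $p=q=1$.
\end{Corollary}

\begin{proof}
The assumptions on $r$ and $s$ give $\lambda_1\ge\lambda_3$, $\lambda_2\ge\lambda_4$ and $\lambda_5\ge\lambda_3+\lambda_4$. So only $\lambda_3$ and $\lambda_4$ matter for admissibility and for the sign of $\mu$. Inequality \eqref{GG} reads $\lambda_3(0)\lambda_4(1)>\lambda_3(1)\lambda_4(0)$, and by hypothesis $\lambda_3(1),\lambda_4(0)<0$. An admissible value therefore requires $\lambda_3(0),\lambda_4(1)>0$, which makes the local conditions vacuous. Given this, $\mu>0$ is equivalent to \eqref{GG}, and $\mu=0$ to equality. In the latter case the stated $\theta$ is the only admissible value, and $\lambda_3=\lambda_4=0$ there. Condition (I) then implies $\lambda_6=\lambda_5\ge0$, while (II) is equivalent to $\lambda_6\ge0$.
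\end{proof}

The same exceptional pair $p=q=1$ appears for Poisson's formula in \cite{ST}.

\begin{Remark}
The argument just given shows that the hypotheses of the main theorem of \cite{DLP} imply those of Theorem \ref{thMain}(3). In \cite{DLP} the minimizer is sought in the smaller class $\cX$. For $1<r,s\le2$, Lemma \ref{lemLoc} and the Hausdorff--Young inequality show that every $f\in\cM$ satisfies $f\in L^{s'}$ and $\widehat f\in L^{r'}$ near the origin. So our minimizer lies in $\cX$ when $p\le s'$ and $q\le r'$. In the remaining part $s'<p\le r'$ of \eqref{DLP} we assert only that it lies in $\cE$. The proof in \cite{DLP} uses the embedding $M^{r,s}\subset L^p$, which fails there, as $|x|^{-d/p}\chi(x)$ shows.
\end{Remark}

\section{Minimizers in the critical case}

When compactness fails, we compare the optimal constant with the constant at infinity, following the strategy of Brezis and Nirenberg \cite{BN}. Shifting the window changes the first constant but not the second.

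\begin{Theorem}\label{thCrit}
Let $p,q,r,s<\infty$, and assume \eqref{CPrange}. Suppose that \eqref{main} holds but that $\cE\subset\cM$ is not compact. Fix a window $g$. Put $g_y=\pi(y,0)g$ if $\alpha>0$, or $g_y=\pi(0,y)g$ if $\beta>0$. Then, for all sufficiently large $|y|$, the optimal constant in \eqref{main} with window $g_y$ is attained in $\cE$.
\end{Theorem}

\begin{proof}
Here $\lambda_1,\lambda_3$ are strictly decreasing, $\lambda_2,\lambda_4$ are strictly increasing, and $\mu=0$. Take $\theta$ as in (I) or (II). In case (I) we have $\lambda_1=\lambda_2=0$, for otherwise a small change of $\theta$ would give $\mu>0$. So in both cases $\lambda_6(\theta)\ge0$, and \eqref{mult} holds with this $\theta$. Define $t\ge1$ by $\frac1t=\frac{1-\theta}p+\frac\theta q$. Then $t\le s$. If $\theta=0$, then also $\alpha=a$ and $t=p\le r$.

Let $\|\cdot\|_y$ be the norm of $\cM$ with window $g_y$. It is the mixed norm of $V_gf$ with the weight $\jb{x-y}^\alpha\jb\omega^\beta$, respectively $\jb x^\alpha\jb{\omega-y}^\beta$. Hence $C_y=\sup\|f\|_y/\fF[f]$ tends to infinity with $|y|$.

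Fix $y$, and choose $f_n$ with $\fF[f_n]=1$ and $\|f_n\|_y\to C_y$. By Remark \ref{remCP} we may assume that $f_n\to f$ and $\widehat{f_n}\to\widehat f$ in $L^2$ and almost everywhere. Put $h_n=f_n-f$. We may also assume that $A(h_n)\to A'$, $B(h_n)\to B'$, and that $A(f_n)$ and $B(f_n)$ converge.

If $\theta<1$, Theorem \ref{thMain}(2), applied with a slightly larger $\theta$, gives $\cE\subset\subset M^{\infty,s}_{0,\beta}$. So the contribution of any strip $\{|x|\le\rho\}$ to $\|h_n\|_y$ tends to zero. If $\theta>0$, a slightly smaller $\theta$ gives $\cE\subset\subset M^{r,\infty}_{\alpha,0}$, and the same is true of any strip $\{|\omega|\le\rho\}$. Now $\alpha>0$ implies $\theta<1$, and $\beta>0$ implies $\theta>0$. Outside a wide strip of the relevant type, the ratio of the shifted weight to the original one is close to $1$. Hence
\begin{equation}\label{c1}
\limsup\|h_n\|_y\le\limsup\|h_n\|_0 .
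\end{equation}

Next, split $h_n=h_{n,0}+h_{n,1}+h_{n,2}$ as in Lemma \ref{lemSplit}. Since $h_n\to0$ in $L^2$, we have $\varrho(h_n)\to0$. The term $h_{n,0}$ is controlled by \eqref{mult}. If $\theta=0$, Lemma \ref{lemLoc} gives $\|h_{n,2}\|_0\lesssim A(h_n)$. If $\theta>0$, then $\lambda_1(0),\lambda_3(0)>0$, so $\ell^p_a\subset\subset\ell^r_\alpha$, and the same lemma gives $\|h_{n,2}\|_0\to0$. In the same way, $\|h_{n,1}\|_0\lesssim B(h_n)+o(1)$ if $\theta=1$, and $\|h_{n,1}\|_0\to0$ if $\theta<1$. Thus
\begin{equation}\label{c2}
\limsup\|h_n\|_0\le C_\infty(A')^{1-\theta}(B')^\theta ,
\end{equation}
with $C_\infty$ independent of $y$.

Let $\Sigma$ be the strip $\{|\omega|\le\rho\}$ if $\theta>0$, and the ball of radius $\rho$ in phase space if $\theta=0$. By the bounds on $t$, the $t$-th power of the mixed norm is subadditive with respect to the splitting into $\Sigma$ and its complement. The norm of $V_gh_n$ on $\Sigma$ tends to zero as $n\to\infty$. The norm of $V_gf$ off $\Sigma$ tends to zero as $\rho\to\infty$. Therefore
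\begin{equation}\label{c3}
C_y^t\le\|f\|_y^t+\limsup\|h_n\|_y^t .
\end{equation}

Put $\varepsilon=1-\fF[f]\in[0,1]$. The Brezis--Lieb lemma \cite{BL} gives
\[
(A')^p=\lim A(f_n)^p-A(f)^p\le p\big(\lim A(f_n)-A(f)\big)\le p\varepsilon,
\]
and likewise $(B')^q\le q\varepsilon$. Combining this with \eqref{c1}--\eqref{c3} and the definition of $t$, we obtain
\[
C_y^t\le C_y^t(1-\varepsilon)^t+C_\infty^t\max(p,q)\,\varepsilon\le C_y^t-\varepsilon\big(C_y^t-C_\infty^t\max(p,q)\big).
\]
For large $|y|$ this forces $\varepsilon=0$. Then $A'=B'=0$, $\fF[f]=1$ and $\|f\|_y=C_y$.
\end{proof}

The shift of the window cannot be omitted.

\begin{Example}\label{exNo}
Let $p=q=r=s=2$, $\alpha=a\le\frac12$, $\beta=0$ and $b=\frac14$. Then \eqref{CPrange} holds, (I) holds with $\theta=0$, and $\mu=0$. Let $g$ be any window with $\|g\|_2=1$, and put $\kappa=1+\int|x||g(x)|^2dx$. By Plancherel's theorem and Jensen's inequality,
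\[
\|f\|_\cM^2=\int|f(x)|^2\int\jb{x'}^{2a}|g(x-x')|^2\,dx'\,dx\le\int(|x|+\kappa)^{2a}|f(x)|^2dx .
\]
Hence $\|f\|_\cM\le A(f)+\|v_af\|_2$, where $v_a(x)=(|x|+\kappa)^a-|x|^a$. For $0<\delta\le1$, the function $|x|^{1/4}v_a(x)$ is at most $\delta^{1/4}\kappa^a$ on $\{|x|\le\delta\}$, and at most $a\kappa\delta^{-3/4}$ elsewhere. So it tends to zero uniformly as $a\to0$. For small $a$, Theorem \ref{thPitt} with $\gamma=b=\frac14$ therefore gives
\[
\|f\|_\cM\le A(f)+\tfrac12B(f)<\fF[f]\qquad(0\ne f\in\cE).
\]
On the other hand, $\fF[f]/\|f\|_\cM\to1$ when a fixed non-zero Schwartz function is translated to infinity. So the optimal constant for the window $g$ equals $1$ and is not attained. By Theorem \ref{thCrit}, with the same exponents, the optimal constant is attained for every sufficiently distant translate of $g$.
\end{Example}

\end{document}
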